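\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\def\i{{\rm i}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}

\begin{document}

\title{An elementary proof of the convergence rate for 2D fluid equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flandoli, Galeati and Luo estimated the distance, in negative Sobolev norms, between the stochastic 2D Euler/Navier--Stokes equation with transport noise and its deterministic scaling limit. We give a short proof of their theorem, based on one energy estimate for the difference of the velocities smoothed by a time-dependent heat kernel. The tools are Fourier series, the Cauchy--Schwarz inequality and finite-dimensional stochastic calculus. The proof also covers the endpoint space $H^{-1}$, reduces the small power loss in the rate to a logarithm, and gives Gaussian tails.
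\end{abstract}

\textbf{Keywords:} Transport noise, scaling limit, convergence rate, relative energy, exponential martingale

\textbf{MSC (2020):} 60H15, 60H50, 35Q35

\section{Introduction}

This paper deals with the speed at which the 2D Euler equation, driven by transport noise of smaller and smaller spatial scale, approaches a deterministic Navier--Stokes equation. Such limits were established through compactness arguments by Galeati \cite{Gal} in the linear case, and by Flandoli, Galeati and Luo \cite{FGL21} for the Euler equation. The latter authors then obtained an explicit rate in \cite[Theorem 1.1]{FGL24}. They write the equations in mild form and control the nonlinearity by product estimates in fractional Sobolev spaces, one of which relies on paraproducts. The stochastic convolution is bounded in two different spaces, by the Hilbert space Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, and the two bounds are interpolated. The same scheme is followed on the full space in \cite{LXZ}. The estimates of \cite{FGL24} are also an input to the recent work \cite{LT} on convergence in stronger norms for rough Kraichnan noise; see \cite{GL} for fluctuations and large deviations around the limit.

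Our purpose is to prove \cite[Theorem 1.1]{FGL24}, in a somewhat stronger form, by a direct energy estimate. We use no stochastic convolution and no Sobolev embedding or product theorem. The other models treated in \cite{FGL24} are not considered here.

We first fix some notation. Let $\T^2=\R^2/\Z^2$, $\Z^2_0=\Z^2\setminus\{0\}$, $e_l(x)=e^{2\pi\i l\cdot x}$, $\<f,g\>=\int_{\T^2}f\cdot g\,\d x$ and $\hat f(l)=\int_{\T^2}fe_{-l}\,\d x$; the dot product on $\C^2$ is bilinear. Sums over frequencies run over $\Z^2_0$. The symbol $\|\cdot\|$ stands for the norm of $L^2$ or of $\ell^2$, and $\|f\|_{H^s}^2=\sum_l|2\pi l|^{2s}|\hat f(l)|^2$ for $f$ with zero mean. The notation $a\lesssim_\lambda b$ means that $a\le Cb$ with $C$ depending only on $\lambda$.

\subsection{Convergence rate for the 2D Euler/Navier--Stokes equation}

The setting is that of \cite{FGL24}. Let $\kappa>0$ and $\nu\ge0$, and let $\theta\in\ell^2(\Z^2_0)$ be real and radially symmetric, with $\|\theta\|_{\ell^2}=1$. The noise is
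\[
W(t,x)=\sqrt{2\kappa}\sum_k\theta_k\,a_ke_k(x)\,W^k_t ,
\]
where $a_k=a_{-k}\in\R^2$ is a unit vector orthogonal to $k$, and the complex Brownian motions $W^k$ satisfy $\overline{W^k}=W^{-k}$ and $[W^k,\overline{W^l}]_t=2t\,\mathbf 1_{\{k=l\}}$. With $K$ the Biot--Savart kernel, we study
\begin{equation}\label{SNS}
\d\omega+u\cdot\nabla\omega\,\d t+\circ\,\d W\cdot\nabla\omega=\nu\Delta\omega\,\d t,\qquad u=K\ast\omega,
\end{equation}
with deterministic initial vorticity $\omega_0\in L^2(\T^2)$. As usual, the equation is understood in It\^o form: a weak solution is an adapted $L^2$-valued process such that, for every smooth $\varphi$, $\P$-a.s. for all $t$,
\begin{equation}\label{weak}
\begin{split}
\<\omega_t,\varphi\>=\<\omega_0,\varphi\>&+\int_0^t\<\omega_s,(\kappa+\nu)\Delta\varphi+u_s\cdot\nabla\varphi\>\,\d s\\
&+\sqrt{2\kappa}\sum_k\theta_k\int_0^t\<\omega_s,e_k\,a_k\cdot\nabla\varphi\>\,\d W^k_s .
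\end{split}
\end{equation}
We consider weak solutions obeying the enstrophy bound
\begin{equation}\label{enstrophy}
\sup_{t\ge0}\Big\{\|\omega_t\|^2+2\nu\int_0^t\|\nabla\omega_s\|^2\,\d s\Big\}\le\|\omega_0\|^2\qquad\P\mbox{-a.s.};
\end{equation}
see \cite{FGL21,FGL24} for their existence. They are compared with the unique solution of
\begin{equation}\label{NS}
\partial_t\tilde\omega+\tilde u\cdot\nabla\tilde\omega=(\kappa+\nu)\Delta\tilde\omega,\qquad\tilde u=K\ast\tilde\omega,\qquad\tilde\omega|_{t=0}=\omega_0 .
\end{equation}
It is classical (cf. \cite{Tem}) that $\tilde\omega$ also satisfies \eqref{enstrophy}, even with $\kappa+\nu$ in place of $\nu$. Here is the main result.

\begin{theorem}\label{thm-main}
Let $\omega$ be a weak solution of \eqref{SNS} satisfying \eqref{enstrophy}, and let $\tilde\omega$ solve \eqref{NS}. Let $T>0$, $p\in[1,\infty)$, $\alpha\in(0,1]$ and $\eps\in(0,\alpha]$.
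\begin{itemize}
\item[\rm(i)] For every $\nu\ge0$,
\[
\E\Big[\|\omega-\tilde\omega\|^p_{C([0,T];H^{-\alpha})}\Big]^{1/p}\lesssim_{\eps,p,T}\kappa^{\eps/2}\|\theta\|_{\ell^\infty}^{\alpha-\eps}\|\omega_0\|\exp\bigg[\frac{4T}{\kappa+\nu}\|\omega_0\|^2\bigg].
\]
\item[\rm(ii)] For every $\nu>0$,
\[
\E\Big[\|\omega-\tilde\omega\|^p_{C([0,T];H^{-\alpha})}\Big]^{1/p}\lesssim_{\eps,p,T}\kappa^{\eps/2}\|\theta\|_{\ell^\infty}^{\alpha-\eps}\|\omega_0\|\exp\bigg[\frac1\nu\|\omega_0\|^2\bigg].
\]
\end{itemize}
\end{theorem}

We shall deduce it from a pathwise bound on the velocities. From now on we abbreviate
\[
R=\|\omega_0\|,\qquad\delta=\kappa+\nu,\qquad\eta=\|\theta\|_{\ell^\infty},\qquad\Lambda=\kappa T/\eta^2 .
\]

\begin{theorem}\label{thm-path}
Let $\omega,\tilde\omega$ and $T$ be as above, and let $G$ be any of the numbers
\begin{equation}\label{G}
\frac{4TR^2}{\delta},\qquad\frac{R^2}{2\nu\delta},\qquad\frac{R^2}{\nu}+72\,T^2,
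\end{equation}
the last two being allowed when $\nu>0$. There is a random variable $\Gamma\ge0$, with $\P(\Gamma>x)\le(1+\Lambda)e^{-x}$ for all $x\ge0$, such that $\P$-a.s.
\[
\sup_{t\in[0,T]}\|u_t-\tilde u_t\|^2\le32R^2\eta^2\log(1+\Lambda)\,(1+2\Gamma)\,e^{2G}.
\]
\end{theorem}

\begin{remark}
\begin{itemize}
\item[\rm(1)] Theorem \ref{thm-main} contains \cite[Theorem 1.1]{FGL24}. There $\alpha<1$, and the exponents in {\rm(i)} and {\rm(ii)} are $C(\alpha)(\delta^{-2}+T\delta^{-1})R^2$ and $C(\alpha)R^2/\nu$ respectively.

\item[\rm(2)] In case {\rm(ii)}, the Gronwall argument of \cite[Section 3.1]{FGL24} (we refer to the arXiv version) actually produces the exponent $C(\alpha)R^2/(\nu\delta)$. This gives the stated one when $\delta$ is bounded away from zero. We prove both forms, for all $\kappa,\nu>0$; see \eqref{final} below.

\item[\rm(3)] If $\|\theta^n\|_{\ell^\infty}$ is of order $1/n$ and the other parameters are fixed, then \eqref{moments} and interpolation give the rate $(n^{-1}\log n)^\alpha$ in $H^{-\alpha}$, in place of $n^{-\alpha+\eps}$.
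\end{itemize}
\end{remark}

\subsection{Strategy of the proof}

Put $w=u-\tilde u$ and $P_\tau=e^{\tau\Delta}$. In the It\^o formula for $\|w\|^2$, the correction term is bounded by a multiple of $\kappa R^2$, which does not vanish with $\eta$. For $\|P_\tau w\|^2$ the bound improves to $\kappa R^2\min\{1,\eta^2/\tau\}$, while the two energies differ by at most a multiple of $\tau R^2$. A constant $\tau$ therefore only gives $\|w\|^2=O(\eta)$.

Instead we fix a terminal time $t$ and take $\tau=\kappa(t-s)/2$ at time $s$. This costs at most half of the dissipation, and the It\^o correction now integrates to $O(R^2\eta^2\log(1+\Lambda))$. The remaining dissipation controls the nonlinear term, uniformly in $\tau$. Each terminal time gives a bound on $w_s$ for $s$ close to $t$, so $\lceil\Lambda\rceil$ of them cover $[0,T]$. A union bound for the corresponding real martingales costs one more logarithm.

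The ingredients have well-known precedents. From \cite{FGL24} we take the two ways of bounding the noise, through $\|\theta\|_{\ell^2}$ and $\|\theta\|_{\ell^\infty}$, and the interpolation with the $L^2$ bound. The backward heat flow is the one behind Duhamel's formula, but we differentiate its squared norm, which keeps the transport cancellation available. The relative kinetic energy is the classical tool for weak--strong uniqueness, and is used with transport noise in \cite{CM}. It\^o's formula for squared Fourier modes appears in \cite{Gal,LTZ}. Lemma \ref{lem-sum} is a discrete relative of Wente's inequality \cite{Wen}, and Lemma \ref{lem-nonlinear} is a commutator estimate in the spirit of \cite{DL,CET}. Exponential supermartingales are standard in energy estimates for stochastic fluids, see \cite{KS}.

The paper is organized as follows. Section \ref{sec-prelim} estimates the nonlinear term and the It\^o correction, and Section \ref{sec-proofs} proves the two theorems.

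\section{Preliminaries}\label{sec-prelim}

We denote by $q_\tau(l)=e^{-4\pi^2\tau|l|^2}$ the symbol of $P_\tau$. Recall that $u=K\ast\omega$ means $\hat u(0)=0$ and $\hat u(l)=\hat K(l)\hat\omega(l)$ for $l\ne0$, where $l\cdot\hat K(l)=0$ and $|\hat K(l)|=1/(2\pi|l|)$. We repeatedly use the bound
\begin{equation}\label{count}
\#\{l\in\Z^2_0:|l|\le r\}\le9r^2,\qquad r\ge0 .
\end{equation}
It holds because the set is empty for $r<1$, and $(2r+1)^2\le9r^2$ for $r\ge1$.

\subsection{Two analytical lemmas}

\begin{lemma}\label{lem-sum}
For nonnegative sequences $a,b,c\in\ell^2$,
\[
\sum_{l,m}\frac{a(m)\,b(l-m)\,c(l)}{\max\{|l|,|m|\}}\le6\,\|a\|\,\|b\|\,\|c\| .
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality and \eqref{count}, the terms with $|m|\le|l|$ add up to at most
\[
\Big(\sum_{l,m}a(m)^2b(l-m)^2\Big)^{1/2}\Big(\sum_l\sum_{|m|\le|l|}\frac{c(l)^2}{|l|^2}\Big)^{1/2}\le3\,\|a\|\,\|b\|\,\|c\| .
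\]
For the other terms, exchange the roles of $(a,m)$ and $(c,l)$.
\end{proof}

Given real $\omega,\tilde\omega\in L^2$ with velocities $u,\tilde u$, set $w=u-\tilde u$ and
\[
F=u\cdot\nabla u-\tilde u\cdot\nabla\tilde u=u\cdot\nabla w+w\cdot\nabla\tilde u\in L^1,\qquad
\rho(m)=|\hat\omega(m)|+|\hat{\tilde\omega}(m)|\quad(m\in\Z^2_0).
\]

\begin{lemma}\label{lem-nonlinear}
Let $\tau>0$, $N\ge0$ and $v=P_\tau w$. Then
\[
|\<P_\tau F,v\>|\le3N\|\rho\|\,\|w\|^2+\|\rho\,\mathbf 1_{\{|m|>N\}}\|\,\|w\|\,\|\nabla v\| .
\]
\end{lemma}

\begin{proof}
Write $q=q_\tau$. Since $v$ is smooth and $u$ is divergence free, $\<u\cdot\nabla v,v\>=0$. Subtracting this term and expanding in Fourier series, we get
\[
\<P_\tau F,v\>=2\pi\i\sum_{m+j=l}\Big[\big(q(l)-q(j)\big)\big(\hat u(m)\cdot j\big)\hat w(j)+q(l)\big(\hat w(j)\cdot m\big)\hat{\tilde u}(m)\Big]\cdot\overline{\hat v(l)} .
\]
The series converges absolutely, because $u,\tilde u\in H^1$ and $\hat v\in\ell^1$. Incompressibility gives $\hat u(m)\cdot j=\hat u(m)\cdot l$ and $\hat w(j)\cdot m=\hat w(j)\cdot l$, hence
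\[
|\hat u(m)\cdot j|\le|\hat u(m)|\min\{|j|,|l|\},\qquad|\hat w(j)\cdot m|\le|\hat w(j)|\min\{|l|,|m|\}.
\]
For any $\lambda>0$, the derivative of $r\mapsto e^{-\lambda r^2}$ is at most $1/r$ in absolute value. Thus $|q(l)-q(j)|$ is bounded by $|m|/\min\{|j|,|l|\}$, and also by $1$. Consequently, the square bracket has norm at most
\[
\min\{|l|,|m|\}\big(|\hat u(m)|+|\hat{\tilde u}(m)|\big)|\hat w(j)|=\frac{|l|\,\rho(m)\,|\hat w(j)|}{2\pi\max\{|l|,|m|\}},
\]
and therefore
\[
|\<P_\tau F,v\>|\le\sum_{l,m}\frac{\rho(m)\,|\hat w(l-m)|\,|l|\,|\hat v(l)|}{\max\{|l|,|m|\}} .
\]
By the Cauchy--Schwarz inequality and \eqref{count}, the terms with $|m|\le N$ contribute at most $\|w\|\,\|v\|\sum_{|m|\le N}\rho(m)\le3N\|\rho\|\,\|w\|^2$. To the remaining terms we apply Lemma \ref{lem-sum} with $c(l)=|l|\,|\hat v(l)|$, noting that $6\|c\|=\frac{6}{2\pi}\|\nabla v\|\le\|\nabla v\|$.
\end{proof}

\subsection{Fourier form of the equation}

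Now let $\omega,\tilde\omega$ be the solutions in Theorem \ref{thm-main}. Taking $\varphi=1$ in \eqref{weak} shows that $\omega-\tilde\omega$ has zero mean, so
\begin{equation}\label{norms}
\|w_t\|=\|\omega_t-\tilde\omega_t\|_{H^{-1}},\qquad\|\nabla w_t\|=\|\omega_t-\tilde\omega_t\|\le2R .
\end{equation}
The Fourier coefficients are continuous in time. Hence, by \eqref{norms}, $\omega-\tilde\omega$ is continuous in $H^{-\alpha}$ for every $\alpha>0$, and $w$ is continuous in $L^2$.

The identity ${\rm curl}(u\cdot\nabla u)=u\cdot\nabla\omega$ holds for smooth $\omega$, and by density in the sense of distributions for $\omega\in L^2$. We take $\varphi=e_{-l}$ in \eqref{weak}, subtract the corresponding equation for $\tilde\omega$ and multiply by $\hat K(l)$. This gives $w_0=0$ and
\begin{equation}\label{modes}
\d\hat w(l)=-\big[4\pi^2\delta|l|^2\hat w(l)+\Pi_l\hat F(l)\big]\,\d t+\sum_kb_k(l)\,\d W^k ,
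\end{equation}
where $\Pi_l$ is the orthogonal projection of $\C^2$ onto $\{z:z\cdot l=0\}$, and
\[
b_k(l)=-2\pi\i\sqrt{2\kappa}\,\theta_k\,(a_k\cdot l)\,\hat\omega(l-k)\,\hat K(l).
\]
The It\^o correction for $\|P_\tau w_t\|^2$ is $I_t(\tau):=2\sum_{k,l}q_\tau(l)^2|b_k(l)|^2$.

\begin{lemma}\label{lem-noise}
Almost surely, for all $t\ge0$ and $\tau>0$, we have $I_t(\tau)\le\dfrac{8\kappa R^2\eta^2}{\eta^2+2\tau}$.
\end{lemma}

\begin{proof}
Since $|b_k(l)|^2\le2\kappa\,\theta_k^2|\hat\omega(l-k)|^2$, the bound $\|\omega_t\|\le R$ gives
\[
\sum_{k,l}|b_k(l)|^2\le2\kappa R^2,\qquad\sup_l\sum_k|b_k(l)|^2\le2\kappa R^2\eta^2 .
\]
Moreover, by \eqref{count} with $\lambda=8\pi^2\tau$,
\[
\sum_lq_\tau(l)^2=\int_0^\infty\#\{l\in\Z^2_0:|l|^2\le x\}\,\lambda e^{-\lambda x}\,\d x\le\frac9\lambda\le\frac1{2\tau}.
\]
Thus $I_t(\tau)\le4\kappa R^2\min\{1,\eta^2/(2\tau)\}$, which implies the claim.
\end{proof}

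\section{Proofs of the main results}\label{sec-proofs}

\begin{proof}[Proof of Theorem \ref{thm-path}]
We may assume $R>0$. Fix $N\ge0$, to be chosen at the end, and define
\[
B=8R^2\eta^2\log(1+\Lambda),\qquad y(s)=\sup_{r\le s}\|w_r\|^2,\qquad g(s)=12NR+\frac1\delta\|\rho_s\mathbf 1_{\{|m|>N\}}\|^2 .
\]

\emph{Step 1: energy inequality.} Fix $t\in(0,T]$, and put $\tau(s)=\kappa(t-s)/2$ and $v_s=P_{\tau(s)}w_s$ for $s\le t$. Note that $\partial_sq_{\tau(s)}(l)=2\pi^2\kappa|l|^2q_{\tau(s)}(l)$ and $\Pi_l\hat v(l)=\hat v(l)$. We apply It\^o's formula to $|\hat v_s(l)|^2$, using \eqref{modes}, and sum over $l$. For $s<t$ this yields
\begin{equation}\label{ito}
\|v_s\|^2=\int_0^s\Big[-(2\delta-\kappa)\|\nabla v_r\|^2-2\<P_{\tau(r)}F_r,v_r\>+I_r(\tau(r))\Big]\d r+M^t_s,
\end{equation}
where
\[
M^t_s=2\,{\rm Re}\sum_k\int_0^s\beta_k\,\d W^k,\qquad\beta_k=\sum_lq_\tau(l)\,b_k(l)\cdot\overline{\hat v(l)} .
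\]
The summation is legitimate: on $[0,s]$ the weights $q_{\tau(r)}(l)$ have uniform Gaussian decay in $l$, while $|\hat w(l)|$, $|\hat F(l)|$ and $\sum_k|b_k(l)|^2$ are bounded by a deterministic constant.

By Lemma \ref{lem-nonlinear}, the bound $\|\rho\|\le2R$ and Young's inequality,
\[
2|\<P_\tau F,v\>|\le\delta\|\nabla v\|^2+g\|w\|^2 .
\]
Lemma \ref{lem-noise} gives
\begin{equation}\label{int-I}
\int_0^tI_r(\tau(r))\,\d r\le\int_0^t\frac{8\kappa R^2\eta^2}{\eta^2+\kappa(t-r)}\,\d r\le B .
\end{equation}
Since $2\delta-\kappa\ge\delta$, it follows from \eqref{ito} that
\begin{equation}\label{energy}
\|v_s\|^2\le B+\int_0^sg(r)y(r)\,\d r+M^t_s,\qquad s<t .
\end{equation}

\emph{Step 2: the martingale.} The Cauchy--Schwarz inequality gives $\sum_k|\beta_k|^2\le\frac12\|w\|^2I(\tau)$. So $M^t$ is a continuous real martingale on $[0,t]$, and by \eqref{int-I},
\[
[M^t]_s\le8\int_0^s\sum_k|\beta_k|^2\,\d r\le4B\,y(s).
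\]
Let $\mu=1/(4B)$ and $\Gamma^t=\sup_{s\le t}\big(\mu M^t_s-\frac{\mu^2}2[M^t]_s\big)\ge0$. The process $\exp\big(\mu M^t-\frac{\mu^2}2[M^t]\big)$ is a positive supermartingale starting from $1$, hence $\P(\Gamma^t>x)\le e^{-x}$ by the maximal inequality. By the definition of $\Gamma^t$,
\begin{equation}\label{mart}
M^t_s\le4B\,\Gamma^t+\frac{[M^t]_s}{8B}\le4B\,\Gamma^t+\frac12y(s).
\end{equation}

\emph{Step 3: removing the smoothing.} Let $n=\lceil\Lambda\rceil$, $\mathcal T=\{T/n,2T/n,\dots,T\}$ and $\Gamma=\max_{t\in\mathcal T}\Gamma^t$. Then $\P(\Gamma>x)\le ne^{-x}\le(1+\Lambda)e^{-x}$.

Given $s\in[0,T)$, choose $t\in\mathcal T$ with $0<t-s\le T/n$, and let $\tau,v$ correspond to this $t$. From $1-q_\tau(l)^2\le8\pi^2\tau|l|^2$ and \eqref{norms} we obtain
\[
\|w_s\|^2-\|v_s\|^2\le2\tau(s)\|\nabla w_s\|^2\le\frac{4R^2\kappa T}{n}\le4R^2\eta^2\min\{1,\Lambda\}\le B .
\]
Together with \eqref{energy} and \eqref{mart}, this shows that almost surely, for all $s\in[0,T)$,
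\[
\|w_s\|^2\le2B(1+2\Gamma)+\frac12y(s)+\int_0^sg(r)y(r)\,\d r .
\]
The right-hand side is finite and nondecreasing in $s$, so we may replace the left-hand side by $y(s)$ and absorb the term $\frac12y(s)$. Gronwall's lemma and the continuity of $w$ then give
\[
y(T)\le4B(1+2\Gamma)\exp\Big(2\int_0^Tg(s)\,\d s\Big).
\]

\emph{Step 4: choice of $N$.} For $N=0$ we have $\int_0^Tg\,\d s\le4TR^2/\delta$, the first value in \eqref{G}. If $\nu>0$, then \eqref{enstrophy} for $\omega$ and $\tilde\omega$ implies
\[
\int_0^T\sum_m|m|^2\rho_s(m)^2\,\d s\le\frac1{2\pi^2}\int_0^T\big(\|\nabla\omega_s\|^2+\|\nabla\tilde\omega_s\|^2\big)\,\d s\le\frac{R^2}{2\nu}.
\]
With $N=0$ this gives the second value. With $N=\nu^{-1/2}$ it gives the third, since
\[
\int_0^Tg(s)\,\d s\le\frac{12RT}{\sqrt\nu}+\frac\nu\delta\cdot\frac{R^2}{2\nu}\le\frac{R^2}\nu+72\,T^2 .\qedhere
\]
\end{proof}

It remains to take moments and interpolate.

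\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $L=\log(1+\Lambda)$. Since $\P(\Gamma>L+x)\le e^{-x}$ for $x\ge0$, we have $\E[(1+2\Gamma)^{p/2}]^{1/p}\lesssim_p\sqrt{1+L}$. By \eqref{norms} and Theorem \ref{thm-path},
\begin{equation}\label{moments}
\E\Big[\|\omega-\tilde\omega\|^p_{C([0,T];H^{-1})}\Big]^{1/p}\lesssim_pR\,\eta\,\sqrt{L+L^2}\;e^G .
\end{equation}
For every $\gamma\in(0,1]$ one has $\gamma L\le\log(1+\Lambda^\gamma)\le\Lambda^\gamma$. Using this for $\gamma$ and for $\gamma/2$, we find $L+L^2\le5\gamma^{-2}\Lambda^\gamma$. We choose $\gamma=\eps/\alpha\in[\eps,1]$. Then the right-hand side of \eqref{moments} is at most
\[
3\eps^{-1}R\,\eta^{1-\gamma}(\kappa T)^{\gamma/2}e^G .
\]
H\"older's inequality for the Fourier coefficients and \eqref{norms} give
\[
\|\omega_t-\tilde\omega_t\|_{H^{-\alpha}}\le(2R)^{1-\alpha}\|\omega_t-\tilde\omega_t\|_{H^{-1}}^\alpha .
\]
By Jensen's inequality and $\alpha\gamma=\eps$, we conclude that
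\begin{equation}\label{final}
\E\Big[\|\omega-\tilde\omega\|^p_{C([0,T];H^{-\alpha})}\Big]^{1/p}\lesssim_p\eps^{-1}(\kappa T)^{\eps/2}\,\eta^{\alpha-\eps}R\,e^{\alpha G}
\end{equation}
for each admissible value of $G$ in \eqref{G}. The first value gives (i). The third gives (ii), once the factor $e^{72T^2}$ is included in the implicit constant.
\end{proof}

\end{document}
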